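\documentclass{amsart}
\usepackage{amsmath,amssymb,geometry,float}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\Gm}{\widehat{\mathbb{G}}_m}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ESL}{ESL}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Cl}{Cl}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\begin{document}

\begin{abstract}
We give a short proof of the classification, due to Katsura, Rybakov and Gonzalez-Hernandez, of the quotients $A/G$ of abelian surfaces that are resolved by K3 surfaces, where the finite group $G$ preserves the group law. The proof covers every characteristic $p$ and determines the singularities. When $p$ divides $|G|$, the group is read off from its action on the $p$-torsion points, and the quotient by a Sylow $p$-subgroup is described by one of three explicit equations. The Euler number, the class group and a Frobenius splitting then identify the remaining singularity. No local fundamental group is needed.
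\end{abstract}

\title{A short proof of the classification of generalised Kummer surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Kummer's construction produces a K3 surface by dividing an abelian surface by $-1$ and resolving sixteen nodes. It is natural to ask which groups can take the place of $\{\pm1\}$, and which singularities then take the place of the nodes. The answer depends on the characteristic: Shioda \cite{Shi74} and Katsura \cite{Kat78} found that even the original construction fails for supersingular surfaces in characteristic two.

Throughout, $A$ is an abelian surface with origin $O$ over an algebraically closed field $k$ of characteristic $p\geq0$, and $G$ is a finite group of automorphisms of $A$ preserving the group law. We fix a non-zero regular $2$-form $\omega$ on $A$ and write $X_G$ for the minimal resolution of $A/G$. If $p>0$, then $f=f(A)$ denotes the $p$-rank of $A$.

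\begin{definition}
We call $A/G$ a \textbf{generalised Kummer surface} when $X_G$ is K3. The action is \textbf{rigid} if each $g\neq1$ has finitely many fixed points, and \textbf{symplectic} if it fixes $\omega$. It satisfies \textbf{Katsura's conditions} if it is rigid and symplectic, and $A/G$ is singular with only rational double points.
\end{definition}

Katsura \cite{Kat87} showed that these conditions characterise generalised Kummer surfaces when $p\neq2$, and he listed the groups that occur in characteristic zero. Rybakov \cite{Ryb24} settled the \textbf{tame} case $p\nmid|G|$. The \textbf{wild} case $p\mid|G|$ was recently settled by Gonzalez-Hernandez \cite{GH26}, and the singularities of wild cyclic quotients also appear in work of Zhao \cite{Zha26}. In the resulting classification, $Q_{4m}$ is the binary dihedral group of order $4m$, the group $\ESL_2(\FF_3)$ is the binary octahedral group, and singularities are named as in \cite{Art77}.

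\begin{theorem}[{\cite[Theorem 1.3]{GH26}}]\label{main}
The surface $X_G$ is K3 if and only if the action satisfies Katsura's conditions and $(G,p,A)$ appears in Table \ref{main_table}. In that case the singularities of $A/G$ are those given in the table.
\end{theorem}

\begin{table}[ht]
\centering
\begin{tabular}{|c|l|l|}
\hline
$G$ & Conditions & Singularities of $A/G$\\ \hline
$C_2$ & $p\neq2$ & $16A_1$\\
 & $p=2$, $f=2$ & $4D_4^1$\\
 & $p=2$, $f=1$ & $2D_8^2$\\ \hline
$C_3$ & $p\neq3$ & $9A_2$\\
 & $p=3$, $f=2$ & $3E_6^1$\\ \hline
$C_4$ & $p\neq2$ & $4A_3+6A_1$\\
 & $p=2$, $f=2$ & $2E_7^3+D_4^1$\\ \hline
$C_5$ & $p\equiv\pm2\bmod5$, $f=0$ & $5A_4$\\ \hline
$C_6$ & $p\neq2,3$ & $A_5+4A_2+5A_1$\\
 & $p=2$, $f=2$ & $E_6^1+D_4^1+4A_2$\\
 & $p=3$, $f=2$ & $E_7^1+E_6^1+5A_1$\\ \hline
$C_8$ & $p\equiv\pm3\bmod8$, $f=0$ & $2A_7+A_3+3A_1$\\ \hline
$C_{10}$ & $p\equiv\pm2\bmod5$, $f=0$ & $A_9+2A_4+3A_1$\\ \hline
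$C_{12}$ & $p\equiv\pm5\bmod12$, $f=0$ & $A_{11}+A_3+2A_2+2A_1$\\ \hline
$Q_8$ & $p\neq2$, two $Q_8$-fixed points & $2D_4+3A_3+2A_1$\\
 & $p\neq2$, four $Q_8$-fixed points & $4D_4+3A_1$\\ \hline
$Q_{12}$ & $p\neq2,3$ & $D_5+3A_3+2A_2+A_1$\\
 & $p=2$, $f=2$ & $E_8^4+E_7^3+2A_2$\\ \hline
$Q_{16}$ & $p\equiv\pm3\bmod8$, $f=0$ & $2D_6+D_4+A_3+A_1$\\ \hline
$Q_{20}$ & $p\equiv\pm2\bmod5$, $f=0$ & $D_7+A_4+3A_3$\\ \hline
$Q_{24}$ & $p\equiv\pm5\bmod12$, $f=0$ & $D_8+D_4+2A_3+A_2$\\ \hline
$\SL_2(\FF_3)$ & $p\neq2,3$ & $E_6+D_4+4A_2+A_1$\\
 & $p=3$, $f=2$ & $E_8^2+E_6^1+D_4+A_1$\\ \hline
$\ESL_2(\FF_3)$ & $p\equiv\pm3\bmod8$, $f=0$ & $E_7+D_6+A_3+2A_2$\\ \hline
$\SL_2(\FF_5)$ & $p\equiv\pm2\bmod5$, $f=0$ & $E_8+D_4+A_4+2A_2$\\ \hline
\end{tabular}
\caption{Generalised Kummer surfaces. A condition on $f$ presupposes $p>0$.}
\label{main_table}
\end{table}

The proof in \cite{GH26} starts from Rybakov's list of rigid symplectic actions, which rests on Dickson's classification of the finite subgroups of $\SL_2(k)$. It compares that list with Artin's tables of local fundamental groups, and it quotes \cite{Ryb24} for the tame case and \cite{Kat78} for supersingular surfaces in characteristic two. The purpose of this paper is to prove the whole theorem without any of these inputs. Besides general theory, we use only the three classical facts on rational double points stated in Subsection \ref{ss_rdp}.

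Two observations make the wild case short. First, if $f>0$, then $G$ embeds in $\SL_2(\FF_3)$ or $G/\{\pm1\}$ embeds in $\SL_2(\FF_2)$, which gives the list of groups at once. Second, a Dynkin diagram is determined by its rank and its discriminant. The rank is fixed by the Euler number of a K3 surface, and the discriminant is controlled by a Sylow $p$-subgroup.

Several ingredients come from earlier work, although we reprove them. Lemma \ref{forms} is essentially Katsura's. Lemma \ref{fixed} is due to Rybakov for $\ell\neq p$ and to Gonzalez-Hernandez for $\ell=p$. The idea of excluding supersingular surfaces in odd characteristic by counting exceptional curves is from \cite{GH26}. Class groups and Euler numbers of wild quotients were used together by Dolgachev and Keum \cite[Section 2]{DK09}; see also Lorenzini \cite{Lor13}. Our equation for an involution is an instance of Artin's normal form \cite{Art75}, and the invariants for orders three and four are classical in multiplicative invariant theory \cite{Lor05}.

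In Section \ref{sec_char}, we find the possible groups and the conditions on $p$ and $f$. In Section \ref{sec_sing}, we compute the singularities when the action is tame or $f>0$. Section \ref{sec_ss} excludes the remaining case and completes the proof. Finally, in Section \ref{sec_ex}, we check that every wild entry of the table occurs.

\section{Characterising the K3 quotients}\label{sec_char}

\subsection{Katsura's conditions}

\begin{lemma}\label{forms}
Let $G\neq1$. The action satisfies Katsura's conditions if and only if $X_G$ has a non-zero regular $2$-form. In that case $K_{X_G}\sim0$, and the singular points of $A/G$ are exactly the images of the points with non-trivial stabiliser.
\end{lemma}

\begin{proof}
Let $q\colon A\to A/G$ be the quotient map and $U$ the smooth locus of $A/G$. Suppose that $\eta\neq0$ is a regular $2$-form on $X_G$. The form $q^*\eta$ is non-zero, invariant, and regular outside a finite set, so after scaling it equals $\omega$. Hence the action is symplectic. As $\omega$ has no zeros, $\eta$ has no zeros on $U$ and $q$ is \'etale over $U$. Thus $q^{-1}(U)$ is exactly the locus where $G$ acts freely. In particular, the action is rigid and $q(O)$ is singular.

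The divisor $K$ of $\eta$ is effective and exceptional. By minimality $K\cdot C\geq0$ for every exceptional curve $C$, so $K^2\geq0$, and negative definiteness gives $K=0$. The singularities are therefore rational double points.

Conversely, under Katsura's conditions $\omega$ descends to the complement of a finite subset of $A/G$. It extends to $X_G$ because the minimal resolution of a rational double point is crepant.
\end{proof}

\begin{lemma}\label{subgroups}
Let $G$ act symplectically and let $H\neq1$ be a subgroup. If $G$ satisfies Katsura's conditions, so does $H$. The converse holds if $p\nmid[G:H]$.
\end{lemma}

\begin{proof}
Pull-back and trace along the separable rational map $X_H\dashrightarrow X_G$ both preserve regular $2$-forms, and the trace of $\omega$ is $[G:H]\,\omega$. Now apply Lemma \ref{forms}.
\end{proof}

\begin{lemma}\label{euler}
Assume Katsura's conditions, and let $N$ be the number of exceptional curves on $X_G$. The $\ell$-adic Euler number of $X_G$ is
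\[
e(X_G)=N+\epsilon(G),\qquad\text{where}\quad \epsilon(G)=\frac1{|G|}\sum_{g\neq1}\deg(1-g).
\]
If $p\neq2$ or $e(X_G)>12$, then $X_G$ is a K3 surface and $e(X_G)=24$.
\end{lemma}

\begin{proof}
We have $H^i(A/G,\Q_\ell)=H^i(A,\Q_\ell)^G$ \cite[Proposition 3.2.1]{HN75}, and the alternating sum of the traces of $g$ on $H^*(A,\Q_\ell)$ is $\deg(1-g)$. Hence $e(A/G)=\epsilon(G)>0$. Replacing a point by a tree of $r$ projective lines adds $r$ to the Euler number, which proves the formula.

As $K_{X_G}\sim0$, Noether's formula reads $e(X_G)=24-12h^1(\calO_{X_G})$. So $h^1\leq1$, and $h^1=0$ if $e(X_G)>12$. By Serre duality, the cup product is a perfect skew-symmetric pairing on $H^1(\calO_{X_G})$. If $p\neq2$, this makes $h^1$ even, and hence zero.
\end{proof}

\subsection{The possible groups}

We write $\Phi_n$ for the $n$-th cyclotomic polynomial and $\varphi(n)$ for its degree. Let $r_\ell$ be the rank of the Tate module $T_\ell A$, so that $r_\ell=4$ for $\ell\neq p$ and $r_p=f$.

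\begin{lemma}\label{fixed}
Let $G$ act rigidly and let $g\in G$ have order $n>1$. Then $\Phi_n(g)=0$, and the characteristic polynomial of $g$ is $\Phi_n^{4/\varphi(n)}$. If $n$ is a power of a prime $\ell$, then $\varphi(n)\mid r_\ell$, and $g$ fixes exactly $\ell^{r_\ell/\varphi(n)}$ points, all killed by $\ell$. Otherwise $g$ fixes only $O$.
\end{lemma}

\begin{proof}
For each proper divisor $d$ of $n$, the endomorphism $g^d-1$ is an isogeny, and hence so is $\Phi_d(g)$. Thus $g^n=1$ gives $\Phi_n(g)=0$. The characteristic polynomial has integer coefficients and degree four, so it is as stated. Every fixed point is killed by $\Phi_n(1)$, which is $\ell$ if $n$ is a power of $\ell$ and $1$ otherwise. In the first case $T_\ell A$ is free of rank $r_\ell/\varphi(n)$ over the discrete valuation ring $\Z_\ell[\zeta_n]$. It remains to note that $A[\ell](k)=T_\ell A/\ell$, and that the kernel of $1-\zeta_n$ on $\Z_\ell[\zeta_n]/\ell$ has $\ell$ elements.
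\end{proof}

In particular $n\in\{2,3,4,5,6,8,10,12\}$, and the only possible involution in $G$ is $\iota=-1$. For $n=2,3,4,5,6$, the degree of $1-g$ is $16,9,4,5,1$ respectively, so
\begin{equation}\label{eps}
\epsilon(C_3)=\epsilon(C_6)=6,\qquad \epsilon(C_5)=4,\qquad \epsilon(Q_{12})=\epsilon(\SL_2(\FF_3))=5.
\end{equation}

\begin{proposition}\label{wildgroups}
Let $G$ act rigidly and symplectically, with $p\mid|G|$ and $f>0$. Then one of the following holds:
\begin{itemize}
\item $p=2$, $f=1$ and $G=C_2$;
\item $p=2$, $f=2$ and $G$ is $C_2$, $C_4$, $C_6$ or $Q_{12}$;
\item $p=3$, $f=2$ and $G$ is $C_3$, $C_6$ or $\SL_2(\FF_3)$.
\end{itemize}
The kernel of the action on $A[p](k)$ is $\{\pm1\}$ if $p=2$, and is trivial if $p=3$.
\end{proposition}

\begin{proof}
Lemma \ref{fixed} for an element of order $p$ gives $(p-1)\mid f$. So either $p=2$, or $p=3$ and $f=2$. By the same lemma, an element of order $n>1$ can fix all of $A[p](k)$ only if $n$ is a power of $p$ with $\varphi(n)=1$. This identifies the kernel.

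If $p=2$, then $G/\{\pm1\}$ embeds in $\GL_f(\FF_2)$, which is trivial or $S_3$. As $G$ has a unique involution, the quotients $1$, $C_2$, $C_3$, $S_3$ correspond to $G=C_2$, $C_4$, $C_6$, $Q_{12}$.

If $p=3$, then $A$ is ordinary, so $H^1(A,\calO_A)=\Hom(A[3](k),k)$. The exterior square of this space is $H^2(A,\calO_A)$, which is dual to $k\omega$. Hence $G$ embeds in $\SL_2(\FF_3)$, whose subgroups of order divisible by three are those listed.
\end{proof}

The congruences in Table \ref{main_table} come from the elements with $\varphi(n)=4$.

\begin{proposition}\label{congruences}
Let $G$ act rigidly and symplectically, and let $g\in G$ have order $n\in\{5,8,12\}$ with $p\nmid n$. Then $p>0$, $p\not\equiv\pm1\bmod n$ and $f=0$.
\end{proposition}

\begin{proof}
Put $\theta=g+g^{-1}$. By Lemma \ref{fixed}, $\theta$ is a root of $Q=x^2+x-1$, $x^2-2$ or $x^2-3$ respectively, and its characteristic polynomial is $Q^2$. On $\Lie A$ the element $g$ has determinant one, so $\theta$ acts there as the scalar $t=\zeta+\zeta^{-1}$, for a primitive $n$-th root of unity $\zeta\in k$. Let $t'\neq t$ be the other root of $Q$ in $k$.

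If $p=0$, we may take $k=\mathbb{C}$. Then $t$ is real, so $\theta$ acts as $t$ on $H_1(A,\mathbb{C})=\Lie A\oplus\overline{\Lie A}$. This contradicts the characteristic polynomial.

Suppose that $p\equiv\pm1\bmod n$, which is equivalent to $t\in\FF_p$. Then $\Z_p[x]/(Q)\cong\Z_p\times\Z_p$, so the $p$-divisible group of $A$ splits as $B\times B'$, with factors belonging to $t$ and $t'$. We have $B'\neq0$, because $p$ divides $\deg(\theta-m)=Q(m)^2$ for an integer $m$ lifting $t'$. We also have $\Lie B'=0$, so $B'$ is \'etale and its Serre dual is connected. But a $g$-invariant polarisation $\lambda$ satisfies $\lambda\theta=\theta^\vee\lambda$, and therefore induces an isogeny from $B'$ to its dual. This is impossible.

Thus $t^p\neq t$. As $\theta$ commutes with the $p$-th power operation on $\Lie A$, we get $tD^{[p]}=t^pD^{[p]}$, and so $D^{[p]}=0$, for all $D\in\Lie A$. Hence $A$ contains no copy of $\mu_p$, which means that $f=0$.
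\end{proof}

\subsection{Rational double points}\label{ss_rdp}

The \textbf{rank} of a rational double point is the number of vertices of its Dynkin diagram. We use the following facts.

\begin{enumerate}
\item[(R1)] (Klein; see \cite[Section 3]{DK09} and \cite{Has15} for $p>0$.) A non-trivial finite subgroup $H$ of $\SL_2(k)$ with $p\nmid|H|$ is isomorphic to $C_n$, $Q_{4m}$, $\SL_2(\FF_3)$, $\ESL_2(\FF_3)$ or $\SL_2(\FF_5)$. The ring $k[[u,v]]^H$ is then a rational double point of type $A_{n-1}$, $D_{m+2}$, $E_6$, $E_7$ or $E_8$ respectively.

\item[(R2)] (Lipman \cite[\S\S17, 24]{Lip69}.) The class group of a complete rational double point of type $A_n$, $D_n$ or $E_n$ has order $n+1$, $4$ or $9-n$ respectively.

\item[(R3)] (Artin's normal forms \cite{Art77}.) The following are equations of rational double points:
\begin{align*}
p=2,\quad D_{2n}^r&\colon\ z^2+x^2y+xy^n+xy^{n-r}z\qquad(0<r<n),\\
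p=2,\quad E_7^3&\colon\ z^2+x^3+xy^3+xyz,\\
p=3,\quad E_6^1&\colon\ z^2+x^3+y^4+x^2y^2.
\end{align*}
The singularity $D_4^1$ is Frobenius split. The Frobenius split singularities of type $E$ are exactly $E_6^1,E_7^3,E_8^4$ for $p=2$, and $E_6^1,E_7^1,E_8^2$ for $p=3$. This is read off from the normal forms $F$ by Fedder's criterion $F^{p-1}\notin(x^p,y^p,z^p)$ \cite{Fed83}, and is tabulated in \cite[Table 1]{LMM21}.
\end{enumerate}

Let $R=\widehat{\calO}_{A,O}$, with maximal ideal $\mathfrak m$. If a point $P$ has stabiliser $H$, then translation by $P$ commutes with $H$. \emph{The complete local ring of $A/G$ at the image of $P$ is therefore $R^H$.} If $p\nmid|H|$, the action of $H$ on $R$ can be linearised, so (R1) describes $R^H$ whenever $H$ is also symplectic. For wild groups we use a consequence of Samuel's descent formula.

\begin{lemma}\label{class}
Let $p>0$, let $H$ act rigidly, and let $S$ be a Sylow $p$-subgroup of $H$. Then $\Cl(R^H)\cong\Hom(H,k^\times)\times\Gamma$, where $\Gamma$ is $p$-primary and embeds in $\Cl(R^S)$.
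\end{lemma}

\begin{proof}
The ring $R$ is factorial and $H$ acts freely on its punctured spectrum, so Galois descent of line bundles gives $\Cl(R^H)\cong H^1(H,R^\times)$. Write $R^\times=k^\times\times(1+\mathfrak m)$ and put $\Gamma=H^1(H,1+\mathfrak m)$. This group is killed by $|H|$, and $1+\mathfrak m$ is uniquely divisible by every prime other than $p$. Hence $\Gamma$ is $p$-primary, and restriction to $S$ is injective on it.
\end{proof}

\section{The singular points of $A/G$}\label{sec_sing}

\subsection{Tame actions}

Let $G\neq1$ act rigidly and symplectically. If the action is tame, then $G$ embeds in $\SL(\Lie A)$. By (R1) and the bound on the orders of elements, $G$ is one of the sixteen groups in Table \ref{orbit_table}. The groups of Proposition \ref{wildgroups} are also among these sixteen, and the count below applies to them as well.

By Lemma \ref{fixed}, if a point $P\neq O$ has non-trivial stabiliser, then $P$ has prime order $\ell$ and its stabiliser is an $\ell$-group. We count the orbits of such points for each prime $\ell\neq p$ dividing $|G|$. Let $n_i$ be the number of elements of order $i$ in $G$.

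Suppose that $\ell$ is $3$ or $5$. As $\ell^2\nmid|G|$, the stabilisers are the $n_\ell/(\ell-1)$ subgroups of order $\ell$, and the orbits have length $|G|/\ell$. Each of these subgroups fixes $8$ non-zero points if $\ell=3$, and $4$ if $\ell=5$. We obtain $12n_3/|G|$ singularities $A_2$ and $5n_5/|G|$ singularities $A_4$.

Suppose that $\ell=2$. Elements of order $1,2,4,8$ fix respectively $15,15,3,1$ of the fifteen points of order two, and the other elements fix none. By Burnside's lemma these points form
\[
\nu=\frac{30+3n_4+n_8}{|G|}
\]
orbits. The $\nu$ lengths add up to $15$, and each has the form $|G|/2^j$ with $j\geq1$. These two constraints have a unique solution, except for $Q_8$, where they have two. The solutions are listed in Table \ref{orbit_table}.

Within a given $G$, a $2$-subgroup is determined up to isomorphism by its order, except for order eight in $Q_{16}$ and $\ESL_2(\FF_3)$. The latter group has no stabiliser of that order. In $Q_{16}$ the subgroup $C_8$ is normal, so its only non-zero fixed point is fixed by all of $Q_{16}$, and the stabiliser of order eight is $Q_8$. Now (R1) gives the last two columns of the table.

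\begin{table}[H]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$G$ & $n_3,n_4,n_5,n_8$ & $\nu$ & Orbit lengths & $\ell=2$ & $\ell=3,5$\\ \hline
$C_2$ & $0,0,0,0$ & $15$ & $1^{15}$ & $15A_1$ & \\
$C_3$ & $2,0,0,0$ & & & & $8A_2$\\
$C_4$ & $0,2,0,0$ & $9$ & $1^3,2^6$ & $3A_3+6A_1$ & \\
$C_5$ & $0,0,4,0$ & & & & $4A_4$\\
$C_6$ & $2,0,0,0$ & $5$ & $3^5$ & $5A_1$ & $4A_2$\\
$C_8$ & $0,2,0,4$ & $5$ & $1,2,4^3$ & $A_7+A_3+3A_1$ & \\
$C_{10}$ & $0,0,4,0$ & $3$ & $5^3$ & $3A_1$ & $2A_4$\\
$C_{12}$ & $2,2,0,0$ & $3$ & $3,6^2$ & $A_3+2A_1$ & $2A_2$\\
$Q_8$ & $0,6,0,0$ & $6$ & $1,2^3,4^2$ & $D_4+3A_3+2A_1$ & \\
 & & & or $1^3,4^3$ & $3D_4+3A_1$ & \\
$Q_{12}$ & $2,6,0,0$ & $4$ & $3^3,6$ & $3A_3+A_1$ & $2A_2$\\
$Q_{16}$ & $0,10,0,4$ & $4$ & $1,2,4,8$ & $D_6+D_4+A_3+A_1$ & \\
$Q_{20}$ & $0,10,4,0$ & $3$ & $5^3$ & $3A_3$ & $A_4$\\
$Q_{24}$ & $2,14,0,0$ & $3$ & $3,6^2$ & $D_4+2A_3$ & $A_2$\\
$\SL_2(\FF_3)$ & $8,6,0,0$ & $2$ & $3,12$ & $D_4+A_1$ & $4A_2$\\
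$\ESL_2(\FF_3)$ & $8,18,0,12$ & $2$ & $3,12$ & $D_6+A_3$ & $2A_2$\\
$\SL_2(\FF_5)$ & $20,30,24,0$ & $1$ & $15$ & $D_4$ & $2A_2+A_4$\\ \hline
\end{tabular}
\caption{Singularities coming from points of order $\ell\neq p$. Exponents are multiplicities.}
\label{orbit_table}
\end{table}

\begin{proposition}\label{tame}
If $G\neq1$ acts rigidly and symplectically and $p\nmid|G|$, then $X_G$ is a K3 surface and $A/G$ is as in Table \ref{main_table}.
\end{proposition}

\begin{proof}
The conditions on $p$ and $f$ follow from $p\nmid|G|$ and Proposition \ref{congruences}. The singularities are those of Table \ref{orbit_table}, together with $R^G$, which is given by (R1). In every case $N\geq16$, so Lemma \ref{euler} applies.
\end{proof}

\subsection{Three equations}

\begin{proposition}\label{equations}
Let $H$ act rigidly, and suppose that $f>0$.
\begin{enumerate}
\item If $p=2$ and $H=C_2$, then $R^H$ is $D_4^1$ for $f=2$, and $D_8^2$ for $f=1$.
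\item If $p=2$ and $H=C_4$, then $R^H$ is $E_7^3$.
\item If $p=3$ and $H=C_3$, then $R^H$ is $E_6^1$.
\end{enumerate}
\end{proposition}

\begin{proof}
In each case we find a power series subring over which $R^H$ has degree two, and one further invariant satisfying an equation from (R3). That equation defines a normal domain of degree two over the subring, which must then be all of $R^H$.

(1) The formal group $\widehat A$ is the product of $\Gm$ and a one-dimensional formal group of height $3-f$. Consider any one-dimensional formal group of height $h\in\{1,2\}$, with coordinate $s$. The series $b=s+\iota s$ cuts out the kernel of $[2]$, so it has order $2^h=2h$. Put $\sigma=s/b$, so that $\iota\sigma=\sigma+1$. In the invariant field $k((s\cdot\iota s))$, the element $\sigma^2+\sigma=s\cdot\iota s/b^2$ has odd valuation $1-2h$. It therefore equals $y^{1-2h}$ for some uniformiser $y$ of that field, and $v=y^h\sigma$ is a new coordinate. Doing this on both factors gives $R=k[[u,v]]$ and invariants $x,y$ with
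\[
u^2=xu+x,\quad \iota u=u+x,\qquad v^2=y^hv+y,\quad \iota v=v+y^h,\qquad h=3-f.
\]
The ring $R$ has degree four over $k[[x,y]]$. The element $z=y^hu+xv$ is invariant, and
\[
z^2=xy^hz+xy^{2h}+x^2y.
\]
This is the equation of $D_{4h}^h$.

In (2) and (3), Lemma \ref{fixed} gives $f=2$, so $\widehat A\cong\Gm^2$ and $\End\widehat A=M_2(\Z_p)$. Let $g$ generate $H$ and let $n=|H|$. Since $\Z_p[\zeta_n]$ is a discrete valuation ring of rank two over $\Z_p$, all roots of $\Phi_n$ in $M_2(\Z_p)$ are conjugate. We may therefore choose a convenient matrix for $g$.

(2) Take $g(P,Q)=(Q,-P)$, and use the same coordinate from (1) on both factors. Then $g^*u=v$ and $g^*v=u+x$, so $g$ exchanges $x$ and $y$ and sends $z$ to $z+xy$. Hence
\[
X=xy,\qquad Y=x+y,\qquad Z=Yz+Xy
\]
are invariant, and $R$ has degree eight over $k[[X,Y]]$. From $z^2=Xz+XY$ and $y^2=Yy+X$ we get $Z^2=XYZ+XY^3+X^3$, which is the equation of $E_7^3$.

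(3) Identify $\widehat A$ with the subgroup $s_1s_2s_3=1$ of $\Gm^3$, and let $g$ permute the $s_i$ cyclically. The invariants $a=\sum s_i$ and $b=\sum_{i<j}s_is_j$ lie in $\mathfrak m$, and $R$ has degree six over $k[[a,b]]$. The invariant $\delta=\prod_{i<j}(s_i-s_j)$ is a square root of the discriminant of $T^3-aT^2+bT-1$, so
\[
\delta^2=a^2b^2-(a+b)^3.
\]
Put $\mu=a+b-1$, $x=(a+b)/\mu$ and $y=(a-b)/\mu$. Then $k[[x,y]]=k[[a,b]]$, and we have $ab=\mu^2(x^2-y^2)$ and $\mu^{-1}=x-1$. Substituting gives $\delta^2=\mu^4(x^3+y^4+x^2y^2)$. So $z=\sqrt{-1}\,\delta/\mu^2$ satisfies the equation of $E_6^1$.
\end{proof}

\subsection{Wild actions}

\begin{proposition}\label{wild}
If $G$ satisfies Katsura's conditions, $p\mid|G|$ and $f>0$, then $X_G$ is a K3 surface and $A/G$ is as in Table \ref{main_table}.
\end{proposition}

\begin{proof}
Proposition \ref{wildgroups} gives the groups and their actions on $A[p](k)$.

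For $p=2$, the group $C_2$ fixes all $2^f$ points. The group $C_4$ fixes two points and exchanges the other two. The groups $C_6$ and $Q_{12}$ are transitive on the three non-zero points, with stabilisers $C_2$ and $C_4$ respectively.

For $p=3$, the group $C_3$ fixes three points. In $C_6$, the element $-1$ exchanges the two non-zero ones. The group $\SL_2(\FF_3)$ is transitive on the eight non-zero points, with stabiliser $C_3$.

If $G$ is a $p$-group, Proposition \ref{equations} now gives $4D_4^1$, $2D_8^2$, $2E_7^3+D_4^1$ or $3E_6^1$. Here $N\geq16$, so $X_G$ is K3 by Lemma \ref{euler}.

In the other four cases, Proposition \ref{equations} and Table \ref{orbit_table} give all the singularities except $R^G$. They appear in the third column below.
\begin{center}
\begin{tabular}{|c|c|l|c|c|l|}
\hline
$p$ & $G$ & Other singularities & $\epsilon(G)$ & Rank of $R^G$ & $|\Cl(R^G)|$\\ \hline
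$2$ & $C_6$ & $D_4^1+4A_2$ & $6$ & $6$ & divisible by $3$\\
$2$ & $Q_{12}$ & $E_7^3+2A_2$ & $5$ & $8$ & divides $2$\\
$3$ & $C_6$ & $E_6^1+5A_1$ & $6$ & $7$ & divides $6$\\
$3$ & $\SL_2(\FF_3)$ & $E_6^1+D_4+A_1$ & $5$ & $8$ & divides $3$\\ \hline
\end{tabular}
\end{center}
These singularities and \eqref{eps} already give $e(X_G)>12$. By Lemma \ref{euler}, $X_G$ is K3 and $N=24-\epsilon(G)$, which yields the fifth column.

Let $S$ be a Sylow $p$-subgroup of $G$. In the four rows, $R^S$ is $D_4^1$, $E_7^3$, $E_6^1$, $E_6^1$, and $\Hom(G,k^\times)$ has order $3,1,2,1$. Lemma \ref{class} and (R2) give the last column. By (R2) again, the only diagrams with these ranks and class groups are $E_6$, $E_8$, $E_7$, $E_8$.

Finally, $R^S$ is Frobenius split by (R3). The trace divided by $[G:S]$ makes $R^G$ a direct summand of $R^S$, so $R^G$ is Frobenius split as well. By (R3), it is $E_6^1$, $E_8^4$, $E_7^1$, $E_8^2$ respectively.
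\end{proof}

\section{The supersingular case}\label{sec_ss}

It remains to prove the following result.

\begin{theorem}\label{supersingular}
If $p\mid|G|$ and $f=0$, then $G$ does not satisfy Katsura's conditions.
\end{theorem}

By Lemma \ref{subgroups}, which applies whether or not the subgroup is normal, we may assume that $G=C_p$. Suppose that the conditions hold. Then $p\in\{2,3,5\}$ by Lemma \ref{fixed}, and we reach a contradiction in each case.

\subsection{Odd characteristic}

By Lemma \ref{fixed}, $G$ fixes only $O$, so $R^G$ is the only singularity of $A/G$. By Lemma \ref{euler} and \eqref{eps}, its rank is $18$ if $p=3$ and $20$ if $p=5$. It is therefore of type $A$ or $D$. By (R2), its class group has order $19$ or $4$ if $p=3$, and $21$ or $4$ if $p=5$. But this order is a power of $p$ by Lemma \ref{class}.

\subsection{Even characteristic}

Here $G=\langle\iota\rangle$. By Lemma \ref{forms} and its proof, $\omega$ descends to a regular form $\eta$ on $X_G$. Such a form is regular along every divisorial valuation of $k(X_G)$. We find a valuation along which $\eta$ has a pole.

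An abelian surface of $p$-rank zero is isogenous to a product of supersingular elliptic curves \cite{Oor74}. So there is an exact sequence $0\to E\to A\to E'\to0$ with $E$ and $E'$ supersingular. Choose local coordinates $u,v$ at $O$ such that $v$ is the pull-back of a local parameter on $E'$.

Multiplication by two is purely inseparable of degree four on $E$ and on $E'$, so $[2]^*v\in(v^4)$ and $[2]^*u\in(u^4,v)$. It also factors through the Frobenius of $A$, so $[2]^*u$ is a power series in $u^2$ and $v^2$, and hence lies in $(u^4,v^2)$. As $\iota$ is the identity on the schemes $E'[2]$ and $A[2]$, we conclude that
\begin{equation}\label{close}
\iota v-v\in(v^4),\qquad \iota a-a\in(u^4,v^2)\quad\text{for all }a\in\calO_{A,O}.
\end{equation}

Blow up twice to obtain a chart with coordinates $u$ and $t=v/u^2$. Let $V$ be the local ring at the generic point of the curve $u=0$. It is a localisation of $\calO_{A,O}[t]$, with uniformiser $u$. By \eqref{close}, we have $\iota a\equiv a$ modulo $u^4V$ for all $a\in\calO_{A,O}$, and both $\iota u/u$ and $\iota v/v$ are congruent to $1$ modulo $u^3V$. Hence $\iota t\equiv t$ modulo $u^3V$. It follows that $\iota$ preserves $V$ and acts trivially on $V/u^3V$.

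Choose a basis $1,\alpha$ of $V$ over $V^G$. The different of this extension is generated by $\alpha-\iota\alpha$, so it has order at least three. On the other hand, $\omega$ is a unit multiple of $du\wedge dv=u^2\,du\wedge dt$, so it has order two. By the Hurwitz formula, $\eta$ has a pole along $V^G$. This proves Theorem \ref{supersingular}.\qed

\begin{proof}[Proof of Theorem \ref{main}]
If $X_G$ is K3, then $G\neq1$, and Lemma \ref{forms} gives Katsura's conditions. Now assume only these conditions. By Theorem \ref{supersingular}, either the action is tame or $f>0$. Propositions \ref{tame} and \ref{wild} then show that $X_G$ is K3, that $(G,p,A)$ appears in Table \ref{main_table}, and that the singularities are as listed.
\end{proof}

\section{Examples from products of elliptic curves}\label{sec_ex}

Examples for the tame entries of Table \ref{main_table} are given in \cite{Kat87} and \cite{Ryb24}. For the wild entries, the next corollary removes the need to examine any singularity.

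\begin{corollary}\label{criterion}
Let $G\neq1$ act rigidly and symplectically. Then $A/G$ is a generalised Kummer surface, except exactly when $p\mid|G|$ and $f=0$.
\end{corollary}

\begin{proof}
By Proposition \ref{tame} and Theorem \ref{supersingular}, we may assume that $p\mid|G|$ and $f>0$. A Sylow $p$-subgroup is $C_2$, $C_4$ or $C_3$ by Proposition \ref{wildgroups}, so it satisfies Katsura's conditions by Proposition \ref{equations}. By Lemma \ref{subgroups} so does $G$, and Proposition \ref{wild} applies.
\end{proof}

For $p=2$ and $f=1$, let $-1$ act on the product of an ordinary and a supersingular elliptic curve. For the other wild entries, let $A=E\times E$ with $E$ ordinary, so that $\End E$ is a commutative domain of characteristic zero. Every finite subgroup of $\SL_2(\End E)$ acts symplectically. It also acts rigidly, because $\det(g-1)\neq0$ for $g\neq1$. The groups $C_2$, $C_3$, $C_4$ and $C_6$ already lie in $\SL_2(\Z)$.

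For the two remaining groups we use the matrices of \cite[Section 5]{GH26}:
\[
a=\begin{pmatrix}1&1\\-1&0\end{pmatrix},\qquad
b=\begin{pmatrix}1&\rho\\ \rho-1&-1\end{pmatrix},\qquad
c=\begin{pmatrix}1&s\\ s&-1\end{pmatrix}.
\]
The curve $y^2+xy=x^3+x^2+1$ has two points over $\FF_2$, so it is ordinary and its Frobenius $\rho$ satisfies $\rho^2-\rho+2=0$. Then $\det b=1$ and $a^3=b^2=(ab)^2=-1$, so $a$ and $b$ generate $Q_{12}$. The curve $y^2=x^3-x^2-1$ has two points over $\FF_3$, so it is ordinary and its Frobenius is $1+s$ with $s^2=-2$. Then $\det c=1$ and $a^3=c^2=(ac)^3=-1$, so $a$ and $c$ generate $\SL_2(\FF_3)$. By Corollary \ref{criterion}, every wild entry of Table \ref{main_table} occurs.

\end{document}
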